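\documentclass[preprint]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\pr}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Ra}{\mathcal R_\alpha}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\begin{frontmatter}
\title{Exact criteria for representing random variables as pathwise integrals with respect to fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

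\begin{abstract}
For fractional Brownian motion with Hurst parameter $H\ne1/2$ we determine exactly which random variables are pathwise integrals of adapted processes with finite fractional Sobolev norm of a given order. The criterion is the convergence of a series built from conditional medians of the variable and from the predicted H\"older seminorm of the remaining path. We also replace the H\"older assumption of Mishura, Shevchenko and Valkeila by an optimal Dini condition, and show that no regularity assumption is needed if the fractional integral is only required to converge absolutely. Finally, we prove that integrands with modulus of continuity $\varpi$ represent all random variables in the Riemann--Stieltjes sense if and only if $H\neq 1/2$ and $\int_0^1\varpi(h)h^{H-2}dh=\infty$.
\end{abstract}

\begin{keyword}
fractional Brownian motion \sep pathwise integral \sep generalized Lebesgue--Stieltjes integral \sep conditional median \sep integral test \sep replication
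\MSC[2020] 60G22 \sep 60H05 \sep 60G15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $B=B^H$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$: a continuous centered Gaussian process on $[0,1]$ with $B_0=0$ and $\E(B_t-B_s)^2=\abs{t-s}^{2H}$. Suppose that it is adapted to a complete filtration $\mathbb F=\set{\F_t,t\in[0,1]}$, and write $\F_{1-}=\sigma(\bigcup_{t<1}\F_t)$. We ask which random variables have the form
\begin{equation}\label{rep}
\xi=\int_0^1\psi_t\,dB_t
\end{equation}
with an adapted $\psi$.

For the It\^o integral, Dudley \cite{dudley} proved that all Wiener functionals have this form. Mishura, Shevchenko and Valkeila \cite{msv} considered $H>1/2$ and the generalized Lebesgue--Stieltjes integral. Their integrands have finite norm
$$
\norm{\psi}_\alpha=\int_0^1\bigg(\frac{\abs{\psi_s}}{s^\alpha}+\int_0^s\frac{\abs{\psi_s-\psi_u}}{(s-u)^{1+\alpha}}\,du\bigg)ds,\qquad \alpha>1-H.
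$$
Denote by $\Ra$ the set of variables \eqref{rep} with $\psi$ adapted and $\norm\psi_\alpha<\infty$ a.s., and put
$$\theta=\alpha+H-1.$$
Their main result \cite[Theorem 3.3]{msv} says that, for $\alpha<1/2$, the set $\Ra$ contains the final value of every adapted process that is H\"older continuous of an order greater than $\theta$. They also state a converse for continuous integrands.

Under H\"older assumptions on $\xi$, the theorem was later extended to other integrators \cite{vit,sv2,ms}, to integrands continuous on $[0,1)$ \cite{sv1}, and to bounded integrands \cite{bms}. It was observed in \cite[Remark 2.5]{ms} that the method cannot work without such an assumption. Shalaiko and Shevchenko \cite{ss} enlarged the class of integrands and obtained \eqref{rep} whenever $\abs{\xi-z_t}=O(\abs{\log(1-t)}^{-a})$ for an adapted $z$ and some $a>1$.

Here we replace sufficient conditions by exact ones, for all $H\ne1/2$. Our main result, Theorem~\ref{main}, describes $\Ra$ for each $\alpha\in(1-H,1)$. It applies to the natural filtration of $B$ and, more generally, under condition (W) below. Let
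\begin{equation}\label{weight}
\Lambda_t=\sup_{t\le s<u\le1}\frac{\abs{B_u-B_s}}{(u-s)^{1-\alpha}},\qquad w_t=\E[\Lambda_t\mid\F_t].
\end{equation}
We prove that $\xi\in\Ra$ if and only if $\xi=z_{1-}$ for an adapted process $z$ of bounded variation with $\int\abs{dz_t}/w_t<\infty$. Moreover, it is enough to test a single explicit $z$, which is built from conditional medians of $\xi$.

Next we find the best conditions in terms of a deterministic rate $\abs{\xi-z_t}=O(r(1-t))$ (Theorem~\ref{rates}). A nondecreasing rate $r$ is sufficient exactly when $\int_0^1r(h)h^{-1-\theta}dh<\infty$, while the best necessary rate is $h^\theta\sqrt{\log\log(1/h)}$. So no such rate characterizes $\Ra$.

We then leave the class $\norm\psi_\alpha<\infty$. Every $\F_{1-}$-measurable variable is an absolutely convergent generalized Lebesgue--Stieltjes integral (Theorem~\ref{all}). An integral test decides which moduli of continuity of $\psi$ allow all such variables to be represented in the Riemann--Stieltjes sense (Theorem~\ref{modulus}).

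The scheme of successive corrections on intervals shrinking to $1$ comes from \cite{dudley,msv}. The idea of making gains from the predictability of fBm increments for $H\ne1/2$ goes back to Rogers \cite{rogers}. Our corrections are linear in the current error, and no small ball estimates for paths are needed.

Section 2 collects the tools, Section 3 contains the theorems and their proofs, and Section 4 gives applications and says what is not covered.

\section{Preliminaries}

Adapted processes are taken to be progressively measurable. Except in Theorem~\ref{modulus} and the last paragraph of the paper, $H\ne1/2$. We fix $\alpha\in(1-H,1)$, so that $0<\theta<1$. Positive constants $c,C$ depend only on $H$ and $\alpha$, and $C(\omega)$ is a finite random constant. For an interval $I=[I_-,I_+)$ we write $\abs I$ for its length and $B(I)=B_{I_+}-B_{I_-}$. We put
$$t_n=1-2^{-n},\qquad J_n=[t_n,t_{n+1}),\qquad n\ge0.$$

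In real form, the generalized Lebesgue--Stieltjes integral \cite{zahle} is
\begin{equation}\label{gls}
\int_0^1f\,dB=\int_0^1D^\alpha f(x)\,Y(x)\,dx,
\end{equation}
where
\begin{align*}
D^\alpha f(x)&=\frac1{\Gamma(1-\alpha)}\bigg(\frac{f(x)}{x^\alpha}+\alpha\int_0^x\frac{f(x)-f(u)}{(x-u)^{1+\alpha}}\,du\bigg),\\
Y(x)&=\frac1{\Gamma(\alpha)}\bigg(\frac{B_1-B_x}{(1-x)^{1-\alpha}}+(1-\alpha)\int_x^1\frac{B_u-B_x}{(u-x)^{2-\alpha}}\,du\bigg).
\end{align*}
We set $\int_0^sf\,dB=\int_0^1f\ind{[0,s)}\,dB$. One has $\int_0^1\ind I\,dB=B(I)$, see \cite{zahle}, and direct integration gives $\norm{\ind I}_\alpha\le C\abs I^{1-\alpha}$.

Let $\Theta_t=\sup_{t\le x<1}\abs{Y(x)}$. As $B$ is H\"older continuous of every order below $H$, the seminorms $\Lambda_0$ and $\Theta_0$ are finite. By Fernique's theorem \cite{fernique} they have Gaussian tails. Self-similarity and stationarity of increments give
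\begin{equation}\label{scale}
\Lambda_t\overset d=(1-t)^\theta\Lambda_0,\qquad \Theta_t\overset d=(1-t)^\theta\Theta_0 .
\end{equation}
If $f$ vanishes on $[0,t)$, then so does $D^\alpha f$, and
\begin{equation}\label{basic}
\int_0^1\abs{D^\alpha f(x)Y(x)}\,dx\le C\Theta_t\norm f_\alpha .
\end{equation}
Consequently, if $\sum_i\norm{f_i}_\alpha<\infty$, then $\sum_if_i$ converges absolutely a.e., has finite norm, and can be integrated term by term. We define such a sum to be $0$ where it fails to converge absolutely; this preserves adaptedness.

\begin{lemma}\label{sum}
Let $\set{s_i}\subset[0,1]$ be a countable family, let $x_i\ge0$ be $\F_{s_i}$-measurable, and let $y_i\ge0$ satisfy $\E[y_i\mid\F_{s_i}]\le C$. If $\sum_i x_i<\infty$ a.s., then $\sum_i x_iy_i<\infty$ a.s.
\end{lemma}
\begin{proof}
Fix $L>0$. Let $x_i'=x_i$ if $\sum_{j:s_j\le s_i}x_j\le L$, and $x_i'=0$ otherwise. Then $x_i'$ is $\F_{s_i}$-measurable and $\sum x_i'\le L$, so $\E\sum x_i'y_i\le CL$. On $\set{\sum x_i\le L}$ we have $x_i'=x_i$ for all $i$. Let $L\to\infty$.
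\end{proof}

Denote by $\D$ the family of dyadic intervals $I=[k2^{-j},(k+1)2^{-j})\subset[0,1)$ with $I_+<1$. Each $I\in\D$ lies in one of the $J_n$ and satisfies $\abs I\le1-I_+$. The next lemma is a non-anticipating version of the Haar expansion in Besov spaces (cf.\ \cite{ckr}).

\begin{lemma}\label{atoms}
If $\psi$ is adapted and $\norm\psi_\alpha<\infty$ a.s., then there are $\F_{I_-}$-measurable variables $c_I$, $I\in\D$, such that, almost surely,
$$
\psi=\sum_{I\in\D}c_I\ind I\ \text{ a.e.},\qquad \sum_{I\in\D}\abs{c_I}\abs I^{1-\alpha}\le C\norm\psi_\alpha .
$$
\end{lemma}
\begin{proof}
Extend $\psi$ by zero to the negative half-line. On each dyadic interval $I\subset[0,1)$ of length $2^{-j}$ let $\psi^j$ equal the mean of $\psi$ over $I-2^{-j}$. Then $\psi^0=0$ and
\begin{align*}
\sum_{j\ge0}2^{j\alpha}\norm{\psi-\psi^j}_{L^1[0,1]}&\le\sum_{j\ge0}2^{j(1+\alpha)}\int_0^1\int_{s-2^{1-j}}^s\abs{\psi_s-\psi_u}\,du\,ds\\
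&\le C\int_0^1\int_{-\infty}^s\frac{\abs{\psi_s-\psi_u}}{(s-u)^{1+\alpha}}\,du\,ds\le C\norm\psi_\alpha .
\end{align*}
On each dyadic $I$ of length $2^{-j}$, $j\ge1$, the difference $\psi^j-\psi^{j-1}$ takes a constant $\F_{I_-}$-measurable value $c_I$, and
$$\sum_{\abs I=2^{-j}}\abs{c_I}\abs I^{1-\alpha}=2^{j\alpha}\norm{\psi^j-\psi^{j-1}}_{L^1[0,1]}.$$
This gives the expansion over all dyadic intervals. Those outside $\D$ are the intervals $[t_j,1)$. Replace $\ind{[t_j,1)}$ by $\sum_{n\ge j}\ind{J_n}$, note that $\sum_{n\ge j}\abs{J_n}^{1-\alpha}\le C2^{-j(1-\alpha)}$, and collect terms.
\end{proof}

It follows that $\norm{\psi\ind{[0,s)}}_\alpha\le C\norm\psi_\alpha$ and that $\int_0^s\psi\,dB=\sum_Ic_IB(I\cap[0,s))$ is continuous in $s\in[0,1]$. Further, if $\xi=\int_0^1\psi\,dB$, then the $\F_{t_n}$-measurable variables $\zeta_n=\int_0^{t_n}\psi\,dB$ satisfy
\begin{equation}\label{tail}
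\abs{\xi-\zeta_n}\le\sum_{k\ge n}a_k\Lambda_{t_k},\qquad a_k=\sum_{I\subset J_k}\abs{c_I}\abs I^{1-\alpha},\qquad\sum_ka_k<\infty .
\end{equation}

There is a Wiener process $W$ generating the same filtration as $B$ such that
\begin{equation}\label{kernel}
B_t=\int_0^tK(t,u)\,dW_u,\qquad \frac{\partial K}{\partial t}(t,u)=k_H\Big(\frac tu\Big)^{H-1/2}(t-u)^{H-3/2}
\end{equation}
for $0<u<t$, where $k_H\ne0$; see \cite{nvv} and \cite[Section 5.1.3]{nualart}. For $H=1/2$ we put $W=B$. Some results need the following condition, which always holds for the natural filtration of $B$.
\begin{itemize}
\item[(W)] $W$ is a Wiener process with respect to $\mathbb F$.
\end{itemize}
Under (W), define for $I\subset[t,1)$
$$
\mu_t(I)=\E[B(I)\mid\F_t]=\int_0^t\big(K(I_+,u)-K(I_-,u)\big)dW_u,\quad R_t(I)=B(I)-\mu_t(I).
$$
The variables $R_t(I)$ form a centered Gaussian family independent of $\F_t$, and $\E R_t(I)^2\le\abs I^{2H}$. Let $\D_t=\set{I\in\D:I\subset[t,1)}$ and
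$$M_t=\sup_{I\in\D_t}\abs I^{\alpha-1}\abs{\mu_t(I)}.$$

\begin{lemma}\label{pred}
Assume {\rm(W)}.
\begin{itemize}
\item[\rm(i)] Let $I=[a,a+h)\subset[0,1)$ and $0\le t\le a-h$. Given $\F_t$, both $\mu_a(I)$ and $B(I)$ are Gaussian with variance at least $ch^{2H}$.
\item[\rm(ii)] The process $w$ in \eqref{weight}, with $w_1=0$, is a supermartingale and has a continuous version. For each $t<1$, almost surely,
\begin{equation}\label{wbounds}
M_t\le w_t,\qquad c(1-t)^\theta\le w_t\le C\big(M_t+(1-t)^\theta\big).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $u\in[a-h/2,a)$ and $s\in[a,a+h]$ we have $1\le s/u\le4$ and $s-u\le2h$. So \eqref{kernel} gives $\abs{K(a+h,u)-K(a,u)}\ge ch^{H-1/2}$. Both conditional variances are at least the integral of the square of this difference over $[a-h/2,a)$.

(ii) The first bound is Jensen's inequality. The second follows from (i) with $h=(1-t)/2$ and $a=t+h$.

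For the third, let $t\le s<u<1$. The maximal dyadic subintervals of $[s,u)$ belong to $\D_t$ and cover $(s,u)$, and there are at most two of each length. Therefore
$$
\Lambda_t\le C\sup_{I\in\D_t}\abs I^{\alpha-1}\abs{B(I)}\le CM_t+C\sup_{I\in\D_t}\abs I^{\alpha-1}\abs{R_t(I)}.
$$
The last supremum is independent of $\F_t$. Its mean is at most $\E\Lambda_t+\E M_t\le2\E\Lambda_t\le C(1-t)^\theta$.

Since $\Lambda$ is nonincreasing, $w$ is a supermartingale. The process $\Lambda$, with $\Lambda_1=0$, is continuous, because $B$ is H\"older continuous of an order above $1-\alpha$. Its piecewise linear interpolations $\Lambda^m$ on the grids $\set{j/m}$ are bounded by $\Lambda_0$ and converge uniformly, so $\sup_t\abs{\Lambda^m_t-\Lambda_t}\to0$ in $L^2$. The martingales $\E[\Lambda_{j/m}\mid\F_t]$ are, up to constants, It\^o integrals with respect to $W$. Hence $\E[\Lambda_t^m\mid\F_t]$ has a continuous version. By Doob's inequality these versions converge uniformly in $L^2$, and the limit is a version of $w$.
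\end{proof}

We always use this version. By continuity, $w_t\ge c(1-t)^\theta$ for all $t$ simultaneously.

\section{Main results}

\subsection{Auxiliary construction}

We first build integrands that start at time $t$ and have integral exactly $1$, and we control their norms.

\begin{lemma}\label{unit}
For each $t\in[0,1)$ there is a process $U^t$, adapted to the filtration of $B$ and not depending on $\alpha$, with the following properties. It vanishes on $[0,t)$, it is a step function on every $[0,s]$ with $s<1$, and
$$
\int_0^1U^t\,dB=1\ \text{ a.s.},\qquad\E\norm{U^t}_\alpha\le C(1-t)^{-\theta}.
$$
Under {\rm(W)}, also $\E[\norm{U^t}_\alpha\mid\F_t]\le C(1-t)^{-\theta}$.
\end{lemma}
\begin{proof}
The construction uses only Wiener integrals with respect to $W$. We may therefore assume (W), passing to the natural filtration if necessary.

\emph{Step 1. One block.} Divide $J_n$ into $N+1$ consecutive intervals $I_0,\dots,I_N$ of equal length $h$, with left endpoints $s_0,\dots,s_N$. For $1\le i\le N$ put
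$$
p_i=h^{-H}\mu_{s_i}(I_i),\qquad T_i=1\wedge N^{-3/4}\sum_{j=1}^i\abs{p_j},\qquad\beta_i=\frac{T_i-T_{i-1}}{p_i},
$$
where $T_0=0$. By Lemma~\ref{pred}(i), $\pr(\abs{p_i}\le\delta\mid\F_{t_n})\le C\delta$ for all $\delta>0$; in particular $p_i\ne0$ a.s. The variable $\beta_i$ is $\F_{s_i}$-measurable and $\abs{\beta_i}\le N^{-3/4}$. The adapted process $\chi_n=h^{-H}\sum_{i=1}^N\beta_i\ind{I_i}$ has integral
$$
G_n=T_N+Z,\qquad Z=\sum_{i=1}^N\beta_ih^{-H}R_{s_i}(I_i).
$$
The terms of $Z$ are martingale differences, so $\E[Z^2\mid\F_{t_n}]\le N^{-1/2}$. If $T_N<1$, then at least half of the $\abs{p_i}$ do not exceed $2N^{-1/4}$. By Markov's inequality this has conditional probability at most $CN^{-1/4}$. Thus we can fix $N$, depending only on $H$, so that
\begin{equation}\label{block}
\E[\abs{1-G_n}\mid\F_{t_n}]\le\tfrac14,\qquad\norm{\chi_n}_\alpha\le CN^{1/4}h^{-\theta}\le C2^{n\theta}.
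\end{equation}

\emph{Step 2. Correction of the error.} Let $k$ be the least integer with $t_k\ge t$, so that $2^k\le2/(1-t)$. Define
$$
\pi_k=1,\qquad\pi_{n+1}=\pi_n(1-G_n),\qquad U^t=\sum_{n\ge k}\pi_n\chi_n .
$$
The variable $\pi_n$ is $\F_{t_n}$-measurable, and $\E[\abs{\pi_n}\mid\F_t]\le4^{k-n}$ by \eqref{block}. Hence $\pi_n\to0$ a.s.\ and
$$
\sum_{n\ge k}\E[\norm{\pi_n\chi_n}_\alpha\mid\F_t]\le C\sum_{n\ge k}4^{k-n}2^{n\theta}\le C2^{k\theta}.
$$
Integrating term by term, we get $\int_0^1U^t\,dB=\sum_{n\ge k}(\pi_n-\pi_{n+1})=1$.
\end{proof}

When a large increment of $B$ is predicted, a smaller integrand will do.

\begin{lemma}\label{best}
Assume {\rm(W)}. For each $t\in[0,1)$ there is an adapted process $V^t$ such that $V^t=0$ on $[0,t)$, $\int_0^1V^t\,dB=1$ a.s., and $\E[\norm{V^t}_\alpha\mid\F_t]\le C/w_t$.
\end{lemma}
\begin{proof}
On $\set{M_t\le(1-t)^\theta}$ take $V^t=U^t$ and use \eqref{wbounds}. On the complement we have $w_t\le CM_t$. There, let $I$ be the first interval, in a fixed enumeration of $\D_t$, with $\abs{\mu_t(I)}\ge\frac12M_t\abs I^{1-\alpha}$. This choice is $\F_t$-measurable. Put
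$$
V^t=\frac{\ind I-R_t(I)\,U^{I_+}}{\mu_t(I)} .
$$
The process is adapted because $R_t(I)$ is known at time $I_+$. Its integral is $(B(I)-R_t(I))/\mu_t(I)=1$. Conditioning first on $\F_{I_+}$ and using $1-I_+\ge\abs I$, we obtain
$$
\E[\norm{V^t}_\alpha\mid\F_t]\le C\,\frac{\abs I^{1-\alpha}+\abs I^H(1-I_+)^{-\theta}}{\abs{\mu_t(I)}}\le\frac{C\abs I^{1-\alpha}}{\abs{\mu_t(I)}}\le\frac C{M_t}.\qedhere
$$
\end{proof}

\subsection{A criterion for representability}

Assume (W). Let $\tau_0=0$, and let $\tau_{n+1}$ be the first time after $\tau_n$ at which $w$ equals $2w_{\tau_n}$ or $w_{\tau_n}/2$. Since $w$ is continuous, positive on $[0,1)$ and zero at $1$, we have $\tau_n<\tau_{n+1}<1$ and $\tau_n\to1$. Write $\G_n=\F_{\tau_n}$. Given a random variable $\xi$, let $m_n$ be its conditional median given $\G_n$. This is any $\G_n$-measurable variable with $\pr(\xi\le m_n\mid\G_n)\ge1/2$ and $\pr(\xi\ge m_n\mid\G_n)\ge1/2$.

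\begin{theorem}\label{main}
Let $H\ne1/2$ and $\alpha\in(1-H,1)$, and assume {\rm(W)}. For a random variable $\xi$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\xi=\int_0^1\psi\,dB$ a.s.\ for an adapted $\psi$ with $\norm\psi_\alpha<\infty$ a.s.
\item[\rm(b)] There is an adapted right-continuous process $\set{z_t,t\in[0,1)}$ of bounded variation such that, almost surely,
$$z_{1-}=\xi\qquad\text{and}\qquad\int_{(0,1)}\frac{\abs{dz_t}}{w_t}<\infty .$$
\item[\rm(c)] $\xi$ is $\F_{1-}$-measurable and $\displaystyle\sum_{n\ge0}\frac{\abs{m_{n+1}-m_n}}{w_{\tau_n}}<\infty$ a.s.
\end{itemize}
\end{theorem}
\begin{proof}
Write $v_n=w_{\tau_n}$. On $[\tau_n,\tau_{n+1}]$ we have $v_n/2\le w\le2v_n$.

\emph{Step 1. {\rm(a)} implies {\rm(b)}.} Lemma~\ref{atoms} gives $\xi=\sum_{I\in\D}c_IB(I)$. We record each of the two parts of $B(I)$ at the time when it becomes known:
$$
z_t=\sum_{I:\,I_-\le t}c_I\,\mu_{I_-}(I)+\sum_{I:\,I_+\le t}c_I\,R_{I_-}(I).
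$$
By \eqref{wbounds} and $1-I_+\ge\abs I$,
$$
\frac{\abs{c_I\mu_{I_-}(I)}}{w_{I_-}}\le\abs{c_I}\abs I^{1-\alpha},\qquad
\frac{\abs{c_IR_{I_-}(I)}}{w_{I_+}}\le C\abs{c_I}\abs I^{1-\alpha}\,\frac{\abs{R_{I_-}(I)}}{\abs I^H}.
$$
The first bounds are summable by Lemma~\ref{atoms}. The second are summable by Lemma~\ref{sum}, since $\E[\abs{R_{I_-}(I)}\mid\F_{I_-}]\le\abs I^H$. The paths of $w$ are bounded, so the jumps of $z$ are absolutely summable too. Thus $z$ satisfies (b).

\emph{Step 2. The sequence $v_n$ decays geometrically.} Optional sampling gives $\E[v_{n+1}\mid\G_n]\le v_n$, whence $\pr(v_{n+1}=2v_n\mid\G_n)\le1/3$. Therefore
$$
\E\big[(v_{n+1}/v_n)^{1/2}\mid\G_n\big]\le\frac{\sqrt2}3+\frac2{3\sqrt2}=:q<1 .
$$
By Markov's inequality, $\pr(v_k>Lq^{k-n}v_n\mid\G_n)\le L^{-1/2}q^{(k-n)/2}$ for $k\ge n$. So we can fix a constant $L$ such that, for all $n$,
$$
\pr(E_n\mid\G_n)\ge\tfrac78,\qquad E_n=\set{v_k\le Lq^{k-n}v_n\text{ for all }k\ge n}.
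$$

\emph{Step 3. {\rm(b)} implies {\rm(c)}.} Clearly, $\xi=z_{1-}$ is $\F_{1-}$-measurable. The variables $x_k=\abs{z_{\tau_{k+1}}-z_{\tau_k}}/v_k$ satisfy $\sum x_k\le2\int\abs{dz_t}/w_t<\infty$. On $E_n$,
$$
\abs{\xi-z_{\tau_n}}\le\sum_{k\ge n}x_kv_k\le Lv_n\sum_{k\ge n}q^{k-n}x_k .
$$
Fix $\ell>0$ and let $A=\set{\sum x_k\le\ell}$. By the definition of the median, the event $\set{\abs{\xi-z_{\tau_n}}\ge\abs{m_n-z_{\tau_n}}}$ has $\G_n$-conditional probability at least $1/2$. On $\set{\pr(A\mid\G_n)\ge7/8}$, its intersection with $A\cap E_n$ has conditional probability at least $1/4$. On that set, therefore,
\begin{equation}\label{median}
\frac{\abs{m_n-z_{\tau_n}}}{v_n}\le4L\,\E\Big[\ind A\sum_{k\ge n}q^{k-n}x_k\Bigm|\G_n\Big].
\end{equation}
The sum over $n$ of the right-hand sides has mean at most $4L\ell/(1-q)$. By L\'evy's zero--one law, almost surely on $A$ the inequality \eqref{median} holds for all large $n$. Letting $\ell\to\infty$, we get $\sum_n\abs{m_n-z_{\tau_n}}/v_n<\infty$ a.s. Now (c) follows from
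$$
\frac{\abs{m_{n+1}-m_n}}{v_n}\le2\,\frac{\abs{m_{n+1}-z_{\tau_{n+1}}}}{v_{n+1}}+x_n+\frac{\abs{m_n-z_{\tau_n}}}{v_n}.
$$

\emph{Step 4. {\rm(c)} implies {\rm(a)}.} Since $\tau_n\to1$, we have $\F_{1-}\subset\bigvee_n\G_n$. L\'evy's law, applied to the events $\set{\xi<x}$ and $\set{\xi>x}$ with rational $x$, shows that $m_n\to\xi$ a.s. Put $d_0=m_0$ and $d_n=m_n-m_{n-1}$. Then $\sum\abs{d_n}/v_n<\infty$, and $\xi=\sum d_n$ with absolute convergence.

Take a deterministic grid $\Pi_n\subset[0,1)$ whose only accumulation point is $1$, and let $\sigma_n$ be its first point not less than $\tau_n$. Choose the grid so fine that $\pr(\sigma_n>\tau_{n+1})\le2^{-n}$. By the Borel--Cantelli lemma, $w_{\sigma_n}\ge v_n/2$ for all large $n$, so $\sum\abs{d_n}/w_{\sigma_n}<\infty$ a.s. For $t\in\Pi_n$ the variable $d_{n,t}=d_n\ind{\set{\sigma_n=t}}$ is $\F_t$-measurable. Hence
$$
\psi=\sum_{n\ge0}\sum_{t\in\Pi_n}d_{n,t}V^t
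$$
is a sum of adapted processes. Apply Lemma~\ref{sum} to the pairs $\abs{d_{n,t}}/w_t$ and $w_t\norm{V^t}_\alpha$, as Lemma~\ref{best} allows. It gives $\sum_{n,t}\abs{d_{n,t}}\norm{V^t}_\alpha<\infty$ a.s. Thus $\norm\psi_\alpha<\infty$ and $\int_0^1\psi\,dB=\sum d_n=\xi$.
\end{proof}

\subsection{Optimal rates of adapted approximation}

Let $r$ be a positive function on $(0,1]$. We say that $\xi$ \emph{has rate} $r$ if there is an adapted process $z$ with $\abs{\xi-z_t}\le C(\omega)r(1-t)$ for all $t<1$. Put $r_*(h)=h^\theta\sqrt{\log\log(16/h)}$.

\begin{theorem}\label{rates}
Let $H\ne1/2$ and $\alpha\in(1-H,1)$. For an arbitrary filtration the following hold.
\begin{itemize}
\item[\rm(i)] If $r$ is nondecreasing and $\int_0^1r(h)h^{-1-\theta}dh<\infty$, then every variable with rate $r$ belongs to $\Ra$.
\item[\rm(ii)] Every $\xi\in\Ra$ has rate $r_*$. For each $a\in(0,\theta)$, it is the final value of an adapted $a$-H\"older continuous process.
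\end{itemize}
Under {\rm(W)} both statements are optimal.
\begin{itemize}
\item[\rm(iii)] If $r$ is nondecreasing and the integral in {\rm(i)} diverges, then some variable with rate $r$ is not in $\Ra$.
\item[\rm(iv)] If $r(h)=o(r_*(h))$ as $h\to0$, then some $\xi\in\Ra$ does not have rate $r$.
\end{itemize}
\end{theorem}

Taking $r(h)=h^a$ with $a>\theta$ in (i) gives \cite[Theorem 3.3]{msv}. Part (ii) gives the converse in \cite[Theorem 3.4]{msv} without continuity of the integrand. For (iii) we need a lemma.

\begin{lemma}\label{obstacle}
Let $\xi\in\Ra$, and let the numbers $b_n\ge0$ satisfy
\begin{equation}\label{spread}
\pr(\abs{\xi-\zeta}\ge b_n)\ge\tfrac12\quad\text{for all $n$ and all $\F_{t_n}$-measurable }\zeta .
\end{equation}
Then $\sum_n2^{n\theta}b_n<\infty$.
\end{lemma}
\begin{proof}
In the notation of \eqref{tail}, let $A=\set{\sum a_k\le L}$ and
$$E_n=\set{\Lambda_{t_k}\le L2^{-(n+k)\theta/2}\text{ for all }k\ge n}.$$
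By \eqref{scale} and Markov's inequality, $\pr(E_n^c)\le C/L$. Choose $L$ so that $A$ and all the $E_n$ have probability at least $7/8$. Then $A\cap E_n\cap\set{\abs{\xi-\zeta_n}\ge b_n}$ has probability at least $1/4$, and \eqref{tail} yields
$$
2^{n\theta}b_n\le4L\,\E\Big[\ind A\sum_{k\ge n}2^{-(k-n)\theta/2}a_k\Big].
$$
The right-hand sides add up to at most $CL^2$.
\end{proof}

Under (W), for summable $b_n\ge0$, the variable
\begin{equation}\label{signs}
\xi=\sum_{n\ge0}b_n\eta_n,\qquad\eta_n=\sign(W_{t_{n+1}}-W_{t_n}),
\end{equation}
satisfies \eqref{spread}. Indeed, $\eta_n$ is independent of $\xi-\zeta-b_n\eta_n$, and for every real $y$ we have $\max(\abs{y+b_n},\abs{y-b_n})\ge b_n$.

\begin{proof}[Proof of Theorem~\ref{rates}]
For nondecreasing $r$, the integral in (i) converges if and only if $\sum2^{n\theta}r_n<\infty$, where $r_n=r(2^{-n})$.

(i) Let $d_0=z_0$ and $d_n=z_{t_n}-z_{t_{n-1}}$, so that $\abs{d_n}\le C(\omega)r_{n-1}$ for $n\ge1$. By Lemma~\ref{unit}, $\sum r_{n-1}\norm{U^{t_n}}_\alpha$ has finite mean. Hence the adapted process $\psi=\sum d_nU^{t_n}$ has finite norm, and its integral is $\sum d_n=\xi$.

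(ii) By \eqref{scale}, the Gaussian tail of $\Lambda_0$ and the Borel--Cantelli lemma, $\Lambda_{t_n}\le C(\omega)r_*(2^{-n})$. By \eqref{tail}, the process equal to $\zeta_n$ on $J_n$ approximates $\xi$ at rate $r_*$.

Next, let $z$ be linear on each $[t_n,t_{n+1}]$, with $z_0=0$, $z_{t_{n+1}}=\zeta_n$ and $z_1=\xi$. This process is adapted. Its increment over $J_n$ is $O(2^{-na})$, so it is $a$-H\"older continuous.

(iii) Replacing $r(h)$ by $r(h)\wedge h^\theta$ preserves the divergence, so we may assume $r_n\to0$. Take \eqref{signs} with $b_n=r_{n+1}-r_{n+2}$, and put $z_t=\sum_{k<n}b_k\eta_k$ on $J_n$. Then $\abs{\xi-z_t}\le r_{n+1}\le r(1-t)$ on $J_n$. On the other hand,
$$\infty=\sum_n2^{n\theta}r_{n+1}=\sum_kb_k\sum_{n\le k}2^{n\theta}\le C\sum_k2^{k\theta}b_k.$$
Lemma~\ref{obstacle} shows that $\xi\notin\Ra$.

(iv) For $n\ge2$ let $X_n=2^{nH}\mu_{t_n}(J_n)$ and $\rho_n=2^{-n\theta}\sqrt{\log n}$. By Lemma~\ref{pred}(i), there is $\delta>0$ such that $\pr(\abs{X_n}\ge\delta\sqrt{\log n}\mid\F_{t_{n-1}})\ge1/n$ for large $n$. By the conditional Borel--Cantelli lemma, these events occur infinitely often. So we may put $\nu_0=2$ and let $\nu_k$ be the first $n>\nu_{k-1}$ with
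$$
\abs{X_n}\ge\delta\sqrt{\log n},\qquad\rho_n\le\rho_{\nu_{k-1}}/4,\qquad r(2^{1-n})\le k^{-3}\rho_n .
$$
Write $X_n=\E[X_n\mid\F_{t_{n-1}}]+\int_{J_{n-1}}f_n\,dW$ with deterministic $f_n$, and choose a nonzero $g_n\in L^2(J_{n-1})$ orthogonal to $f_n$. The symmetric sign $\varepsilon_n=\sign\int_{J_{n-1}}g_n\,dW$ is $\F_{t_n}$-measurable and independent of $\mathcal H_n=\F_{t_{n-1}}\vee\sigma(X_n)$. Define
$$\xi=\sum_{k\ge1}k^{-2}\rho_{\nu_k}\varepsilon_{\nu_k}.$$
By \eqref{wbounds}, $w_{t_n}\ge2^{-n\theta}\abs{X_n}$, so $w_{t_{\nu_k}}\ge\delta\rho_{\nu_k}$. The process that jumps by the $k$th term at time $t_{\nu_k}$ thus satisfies (b) of Theorem~\ref{main}, and $\xi\in\Ra$.

Now let $z$ be any adapted process. The event $\set{\nu_k=n}$ belongs to $\mathcal H_n$. On it, $\xi-z_{t_{n-1}}$ is the sum of three terms: an $\mathcal H_n$-measurable variable, $k^{-2}\rho_n\varepsilon_n$, and a remainder of modulus at most $k^{-2}\rho_n/3$. So for each $k$, with probability at least $1/2$,
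$$
\abs{\xi-z_{t_{\nu_k-1}}}\ge\tfrac23k^{-2}\rho_{\nu_k}\ge\tfrac23k\,r(1-t_{\nu_k-1}).
$$
Hence $\xi$ does not have rate $r$.
\end{proof}

\subsection{Every random variable is an absolutely convergent integral}

The condition $\norm\psi_\alpha<\infty$ asks for more than \eqref{gls} needs, because $Y$ is small near $1$; this observation is the starting point of \cite{ss}. If we ask only that \eqref{gls} converge absolutely, all regularity assumptions on $\xi$ disappear.

Any $\F_{1-}$-measurable $\xi$ is a limit in probability of $\F_{t_n}$-measurable variables. So there are integers $n_1<n_2<\dots$ and $\F_{t_{n_k}}$-measurable $\xi_k$ with $\pr(\abs{\xi-\xi_k}>4^{-k})\le2^{-k}$. Putting $\xi_0=0$, we have almost surely
\begin{equation}\label{fast}
\xi_k\to\xi,\qquad d_k:=\xi_k-\xi_{k-1}=O(4^{-k}).
\end{equation}

\begin{theorem}\label{all}
Let $H\ne1/2$ and let the filtration be arbitrary. For every $\F_{1-}$-measurable $\xi$ there is an adapted process $\psi$, which is a step function on each $[0,s]$ with $s<1$, such that the following holds. For every $\alpha\in(1-H,1)$, almost surely,
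$$
\int_0^1\abs{D^\alpha\psi(x)Y(x)}\,dx<\infty,\qquad\int_0^1\psi\,dB=\lim_{s\to1-}\int_0^s\psi\,dB=\xi .
$$
\end{theorem}
\begin{proof}
Put $U_k=U^{t_{n_k}}$ and $\psi=\sum_kd_kU_k$. The sum is finite on each $[0,s]$ with $s<1$, so $D^\alpha\psi=\sum_kd_kD^\alpha U_k$ a.e.

Let $Q_k=\Theta_{t_{n_k}}\norm{U_k}_\alpha$. The Cauchy--Schwarz inequality, \eqref{scale} and Lemma~\ref{unit} give $\E Q_k^{1/2}\le C$. Hence $\sum2^{-k}Q_k^{1/2}<\infty$ a.s., and $\sum\abs{d_k}Q_k<\infty$ a.s.\ by \eqref{fast}. By \eqref{basic}, the integral converges absolutely and equals $\sum d_k=\xi$.

Finally, by \eqref{basic} and the remarks after Lemma~\ref{atoms}, $\int_0^sU_k\,dB$ is bounded by $CQ_k$ and tends to $1$ as $s\to1$. Dominated convergence gives the limit.
\end{proof}

\begin{remark}
The integrands admitted in \cite{ss} are those for which $D^\alpha\psi$ is integrable with weight $(1-x)^\theta\abs{\log(1-x)}^\gamma$ for some $\gamma>1/2$. Within that class our construction lowers the log-H\"older exponent from $a>1$ to $a>1/2$. Take $\gamma\in(1/2,a)$, $n_k=2^k$ and $\xi_k=z_{t_{n_k}}$. Then $d_k=O(2^{-ka})$, while the weighted $L^1$ norm of $D^\alpha U_k$ has mean $O(2^{k\gamma})$.
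\end{remark}

\subsection{How regular the integrand can be}

In this subsection integrals are Riemann--Stieltjes integrals, that is, limits of sums over arbitrary tagged partitions as the mesh tends to zero. Let $\varpi$ be a continuous, concave, nondecreasing function on $[0,1]$ with $\varpi(0)=0$. Consider the condition
\begin{equation}\label{dini}
\int_0^1\varpi(h)\,h^{H-2}\,dh=\infty .
\end{equation}

\begin{theorem}\label{modulus}
Let $H\in(0,1)$.
\begin{itemize}
\item[\rm(i)] Suppose that $H\ne1/2$ and \eqref{dini} holds; the filtration is arbitrary. Then every $\F_{1-}$-measurable $\xi$ is almost surely the Riemann--Stieltjes integral $\int_0^1\psi\,dB$ of an adapted process with $\psi_0=0$ and $\abs{\psi_t-\psi_s}\le\varpi(\abs{t-s})$.
\item[\rm(ii)] Assume {\rm(W)}, and suppose that $H=1/2$ or \eqref{dini} fails. Then some bounded $\F_{1-}$-measurable $\xi$ is not the Riemann--Stieltjes integral of any adapted process with $\abs{\psi_t-\psi_s}\le C(\omega)\varpi(\abs{t-s})$.
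\end{itemize}
\end{theorem}

For instance, when $H\ne1/2$, a modulus of order $h^{1-H}(\log(e/h))^{-b}$ suffices if and only if $b\le1$. The proof superposes oscillations of many scales, as in Young's example \cite{young} for the critical exponents.

\begin{lemma}\label{smooth}
Let $H\ne1/2$ and let \eqref{dini} hold. For all $n\ge0$ and $\epsilon>0$ there are a random variable $S$ with $\E S\le C$ and an adapted Lipschitz process $\chi$, vanishing outside $J_n$, such that
$$
\abs{\chi_t-\chi_s}\le\epsilon\varpi(\abs{t-s}),\qquad\E\Big|\int_0^1\chi\,dB-1\Big|\le\epsilon,
$$
and all Riemann--Stieltjes sums of $\chi$ with respect to $B$ are bounded in modulus by $S$.
\end{lemma}
\begin{proof}
\emph{Step 1. One scale.} Let $h=2^{-j}$ with $j>n+1$. Divide $J_n$ into consecutive intervals $I_0,\dots,I_{N-1}$ of length $h$. Let $\lambda_I$ be the symmetric tent function of height $1$ supported on $I$, and put
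$$
\phi=\sum_{i=1}^{N-1}\sign(B(I_{i-1}))\,\lambda_{I_i}.
$$
By scaling, $h^{-H}\int_0^1\phi\,dB$ has the law of $\sum_{i=1}^{N-1}\sign(B_i-B_{i-1})\int\lambda_{[i,i+1)}\,dB$ for an fBm on the half-line. The increments of fBm are stationary and Gaussian with correlations tending to zero. So the summands form an integrable stationary ergodic sequence. Their mean is
$$
\kappa=\sqrt{\frac2\pi}\,H\int_1^2\lambda_{[1,2)}(s)\big(s^{2H-1}-(s-1)^{2H-1}\big)ds\ne0 .
$$
By the ergodic theorem, $\phi_j=\phi/(\kappa Nh^H)$ satisfies $\int_0^1\phi_j\,dB\to1$ in $L^1$ as $j\to\infty$. Since $Nh=\abs{J_n}$, we also have
\begin{equation}\label{lip}
\abs{\phi_j(t)-\phi_j(s)}\le C2^n\,2^{jH}\min(\abs{t-s},2^{-j}).
\end{equation}

A Riemann--Stieltjes sum of $\phi$ is the integral of the step function obtained by freezing $\phi$ at the tags. On each $I_i$ this step function is bounded by $1$. Its variation there is at most $6$, since only its first and last values can come from tags outside the closure of $I_i$. Summation by parts bounds the contribution of $I_i$ by $7\osc(B,I_i)$, where $\osc$ denotes oscillation. On either side of $J_n$ at most one step is nonzero. So all sums of $\phi_j$ are bounded by
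$$
S_j=\frac{7\sum_i\osc(B,I_i)+2\osc(B,[0,1])}{\abs\kappa Nh^H}.
$$
We have $\E\osc(B,I_i)=Ch^H$ and $Nh^H=\abs{J_n}h^{H-1}\to\infty$. Fix $j_0$ such that $\E S_j\le C$ and $\E\abs{\int_0^1\phi_j\,dB-1}\le\epsilon$ for all $j\ge j_0$.

\emph{Step 2. Many scales.} We use a standard decomposition of concave functions. Let $\widetilde\varpi$ be the piecewise linear interpolation of $\varpi$ at the points $2^{-j}$. By concavity, $\widetilde\varpi\le\varpi\le2\widetilde\varpi$, and the slopes $\sigma_j\ge0$ of $\widetilde\varpi$ on $[2^{-j-1},2^{-j}]$ are nondecreasing in $j$. Put $q_0=\sigma_0$ and $q_j=\sigma_j-\sigma_{j-1}\ge0$. Comparing derivatives, we get
$$
\widetilde\varpi(u)=\sum_{j\ge0}q_j\min(u,2^{-j}).
$$
As $\int_0^1\min(u,h)u^{H-2}du\le Ch^H$, condition \eqref{dini} forces $\sum_jq_j2^{-jH}=\infty$. Hence $Z=\sum_{j=j_0}^{j_1}q_j2^{-jH}$ can be made as large as we wish by the choice of $j_1$. Form the convex combinations
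$$
\chi=\frac1Z\sum_{j=j_0}^{j_1}q_j2^{-jH}\phi_j,\qquad S=\frac1Z\sum_{j=j_0}^{j_1}q_j2^{-jH}S_j .
$$
By \eqref{lip}, $\abs{\chi_t-\chi_s}\le C2^nZ^{-1}\varpi(\abs{t-s})$, which is the required bound for large $Z$. The other properties follow from Step 1 by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modulus}]
(i) Take $n_k$, $\xi_k$, $d_k$ as in \eqref{fast}, and put $y_1=0$. Suppose that an $\F_{t_{n_k}}$-measurable $y_k$ has been defined, and let $e_k=\xi_k-y_k$. Choose a number $L_k\ge1$ with $\pr(\abs{e_k}>L_k)\le2^{-k}$, and set $\bar e_k=e_k\ind{\set{\abs{e_k}\le L_k}}$. Let $\chi_k$ and $S^{(k)}$ be given by Lemma~\ref{smooth} with $n=n_k$ and $\epsilon=4^{-k}/L_k$. Put
$$
G_k=\int_0^1\chi_k\,dB,\qquad y_{k+1}=y_k+\bar e_kG_k,\qquad\psi=\sum_{k\ge1}\bar e_k\chi_k .
$$
The process $\psi$ is adapted, $\psi_0=0$, and $\abs{\psi_t-\psi_s}\le\sum_k4^{-k}\varpi(\abs{t-s})\le\varpi(\abs{t-s})$.

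Since $\E\abs{\bar e_k(1-G_k)}\le4^{-k}$, we have $\bar e_k(1-G_k)=O(2^{-k})$ a.s. For all large $k$, moreover, $\bar e_k=e_k$, and then
$$e_{k+1}=d_{k+1}+\bar e_k(1-G_k)=O(2^{-k}).$$
Thus $y_k\to\xi$, and $\sum_k\abs{\bar e_k}S^{(k)}<\infty$ a.s.\ because $\E S^{(k)}\le C$.

A Riemann--Stieltjes sum of $\psi$ is the sum over $k$ of the corresponding sums of $\bar e_k\chi_k$. The $k$th of these is bounded by $\abs{\bar e_k}S^{(k)}$ and tends to $\bar e_kG_k$ as the mesh tends to zero. By dominated convergence, the integral exists and equals $\sum_k\bar e_kG_k=\xi$.

(ii) Take \eqref{signs} with $b_n=(n+1)^{-2}$. Suppose that $\xi=\int_0^1\psi\,dB$ with $\psi$ as in (ii), and put $\zeta_n=\int_0^{t_n}\psi\,dB$. It is enough to show that $n^2(\xi-\zeta_n)\to0$ in probability, since this contradicts \eqref{spread}.

If $H=1/2$, then $\xi-\zeta_n$ is the It\^o integral of $\psi$ over $[t_n,1]$. The claim holds because $n^4\int_{t_n}^1\psi_t^2dt\to0$ a.s.

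If \eqref{dini} fails, then $\sum_j\varpi(2^{-j})2^{j(1-H)}<\infty$. Comparing the left-point sums over successive dyadic partitions of $[t_n,1]$, we get
$$
\abs{\xi-\zeta_n}\le C(\omega)\bigg(\abs{B_1-B_{t_n}}+\sum_{j>n}\varpi(2^{-j})\sum_I\abs{B(I)}\bigg),
$$
where $I$ runs over the $2^{j-n}$ dyadic subintervals of $[t_n,1)$ of length $2^{-j}$. The mean of the bracket is $O(2^{-nH})$, and the claim follows.
\end{proof}

\section{Discussion and applications}

\subsection{Replicable claims}

If $B$ is a price and $\psi$ is the number of units held, then $\Ra$ consists of the claims that can be replicated from zero capital by a strategy of finite norm. Theorem~\ref{main} shows that options on such claims are again of this kind.

\begin{theorem}
Let $H\ne1/2$ and assume {\rm(W)}. If $\xi^1,\dots,\xi^d\in\Ra$ and $f\colon\mathbb R^d\to\mathbb R$ is locally Lipschitz, then $f(\xi^1,\dots,\xi^d)\in\Ra$. In particular, $\Ra$ is an algebra and a lattice.
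\end{theorem}
\begin{proof}
Let $z^i$ be the process given by Theorem~\ref{main}(b) for $\xi^i$. Its paths are bounded, so $z=f(z^1,\dots,z^d)$ satisfies $\abs{dz}\le C(\omega)\sum_i\abs{dz^i}$. Thus (b) holds for $z$.
\end{proof}

A Wiener integral violating the H\"older assumption was exhibited in \cite[Example 3.4]{msv}. All Wiener integrals can now be classified.

\begin{example}
Assume (W), and let $\xi=\int_0^1f\,dW$ with deterministic $f\in L^2[0,1]$. Then
$$
\xi\in\Ra\quad\Longleftrightarrow\quad\sum_{n\ge0}2^{n\theta}\norm f_{L^2(J_n)}<\infty .
$$
For sufficiency, let $z$ jump by $\int_{J_n}f\,dW$ at $t_{n+1}$. Then Theorem~\ref{main}(b) follows from \eqref{wbounds} by taking expectations. For necessity, note that given $\F_{t_n}$ the variable $\xi$ is Gaussian with variance at least $\norm f^2_{L^2(J_n)}$. So \eqref{spread} holds with $b_n=\frac12\norm f_{L^2(J_n)}$, and Lemma~\ref{obstacle} applies.

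In particular, for $f(t)=(1-t)^{\theta-1/2}\big(\log\frac e{1-t}\big)^{-b}$ we have $\xi\in\Ra$ if and only if $b>1$.
\end{example}

\subsection{Cases not covered}

Theorem~\ref{main} uses (W). For an arbitrary filtration we have not obtained an exact description of a fixed $\Ra$. In that generality, Theorem~\ref{rates} gives the best possible conditions in terms of deterministic rates. It also identifies $\bigcup_\alpha\Ra$ with the set of final values of adapted H\"older continuous processes.

Theorems~\ref{main}--\ref{all} exclude $H=1/2$, where Lemma~\ref{unit} is false. Indeed, let $U$ be adapted to the filtration of the Wiener process $B$, with $\E\norm U_\alpha<\infty$ for some $\alpha>1/2$. By Lemma~\ref{atoms}, $\int_0^1U\,dB$ is an $L^1$-convergent series of centered variables, so it cannot equal $1$.

\end{document}
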